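\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newcommand{\fld}{\mathcal{F}}

\begin{document}

\title{\bf A short proof of the basic theorem \\ on tridiagonal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tridiagonal pair consists of two diagonalizable linear transformations $A,A^*$ of a nonzero finite-dimensional vector space, which have no common invariant subspace apart from the trivial ones, and each of which acts on the eigenspaces of the other in a block tridiagonal way. Ito, Tanabe and Terwilliger proved the following about such a pair, over any field. The maps $A$ and $A^*$ have the same number $d+1$ of eigenspaces. Corresponding eigenspaces have equal dimensions, and these dimensions form a symmetric unimodal sequence. There are scalars $\beta,\gamma,\gamma^*,\varrho,\varrho^*$, unique when $d\geq 3$, for which
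\begin{align*}
0&=[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*],\\
0&=[A^*,\;A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A].
\end{align*}
The eigenvalues of $A$ and those of $A^*$ obey a linear recurrence governed by $\beta$. We give a short self-contained proof of all these assertions. The dimensions are compared by counting. The relations are obtained by fixing $\beta$ in advance and testing one commutator identity on a single eigenvector of $A^*$.
\end{abstract}

\section{Introduction}

\noindent Our subject is a certain kind of pair of linear transformations. Throughout the paper $\fld$ is an arbitrary field, and $V$ is a nonzero finite-dimensional vector space over $\fld$. Eigenspaces are nonzero by convention, and $[r,s]$ stands for $rs-sr$.

\begin{definition}\label{def:td}
{\rm \cite[Definition 1.1]{ITT}}
Linear transformations $A,A^*$ of $V$ form a tridiagonal pair (or TD pair) whenever {\rm (i)--(iv)} hold below.
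\begin{enumerate}
\item The space $V$ is spanned by the eigenspaces of $A$, and also by those of $A^*$.
\item The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
\[
A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}\qquad\qquad(0\leq i\leq d).
\]
\item The eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ so that
\[
AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}\qquad\qquad(0\leq i\leq\delta).
\]
\item The only subspaces of $V$ invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
Here and later, $V_i$ and $V^*_i$ mean $0$ when the subscript is out of range.
\end{definition}

\begin{note}\label{note:sym}
The star is only a label and does not indicate an adjoint. Conditions {\rm (i)--(iv)} are preserved if we exchange $A$ with $A^*$, along with their lists of eigenspaces. We call the result the dual. They are also preserved if we reverse the list $V_0,\ldots,V_d$. We call the result the inversion. Anything proved for all TD pairs may therefore be applied to the dual and to the inversion.
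\end{note}

\noindent TD pairs were introduced by Ito, Tanabe and Terwilliger \cite{ITT}. They arise from the irreducible modules for the subconstituent algebra of a $P$- and $Q$-polynomial association scheme. The main result of \cite{ITT} is that every TD pair satisfies the {\it tridiagonal relations}
\begin{align}
0&=[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*],\label{eq:td1}\\
0&=[A^*,\;A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A]\label{eq:td2}
\end{align}
for suitable scalars $\beta,\gamma,\gamma^*,\varrho,\varrho^*$. These relations had appeared for association schemes in \cite[Lemma 5.4]{TerIII}. For their later role see \cite{INT} and the references there.

\medskip
\noindent We will reprove every result announced in the abstract of \cite{ITT}. Theorem \ref{thm:shape} below concerns the dimensions of the eigenspaces; compare \cite[Lemma 4.5, Corollaries 5.7, 6.6]{ITT}. Theorem \ref{thm:main} concerns the tridiagonal relations and the eigenvalues; compare \cite[Theorems 10.1, 11.1]{ITT}. The proofs quote nothing beyond elementary linear algebra.

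\medskip
\noindent The idea is as follows. For any scalar $\beta$, interpolation shows that $[A,A^2A^*-\beta AA^*A+A^*A^2]$ has the form $[f(A),A^*]$ for a polynomial $f$. Relation (\ref{eq:td1}) says that $f$ can be taken to have degree at most $2$. The degree of $f$ can be read off from the vector $f(A)v$, where $0\neq v\in V^*_0$, and the right choice of $\beta$ forces this vector into $V^*_0+V^*_1+V^*_2$. In Section \ref{sec:rem} we say which ingredients come from earlier work, and which steps of that work are no longer needed.

\section{Two flags}

\begin{definition}\label{def:setup}
From now on we fix a TD pair $A,A^*$ on $V$, together with lists of eigenspaces as in Definition \ref{def:td}. We write $\theta_i$ (resp.\ $\theta^*_i$) for the eigenvalue of $A$ on $V_i$ (resp.\ of $A^*$ on $V^*_i$), and take this to be $0$ when $i$ is out of range. For each integer $i$ we put
\[
P_i=\sum_{h\leq i}V^*_h,\qquad\qquad Q_i=\sum_{h\geq i}V_h.
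\]
\end{definition}

\noindent Directly from the definitions, for all integers $i$ we have
\begin{align}
AP_i&\subseteq P_{i+1}, & (A^*-\theta^*_iI)P_i&\subseteq P_{i-1},\label{eq:P}\\
A^*Q_i&\subseteq Q_{i-1}, & (A-\theta_iI)Q_i&\subseteq Q_{i+1}.\label{eq:Q}
\end{align}

\begin{lemma}\label{lem:flags}
With reference to Definition \ref{def:setup}, for $i\geq0$ we have
\begin{enumerate}
\item $P_i\cap Q_{i+1}=0$;
\item $P_i\cap(V_0+\cdots+V_{d-i-1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $W_i=P_i\cap Q_{i+1}$, and note that $W_{-1}=0$. By (\ref{eq:P}) and (\ref{eq:Q}),
\[
(A-\theta_{i+1}I)W_i\subseteq W_{i+1},\qquad\qquad (A^*-\theta^*_iI)W_i\subseteq W_{i-1}.
\]
Hence $\sum_{i\geq0}W_i$ is invariant under $A$ and $A^*$. It lies in $Q_1\neq V$, so it is zero.

\noindent (ii) This is (i) for the inversion.
\end{proof}

\begin{theorem}\label{thm:shape}
With reference to Definition \ref{def:setup}, we have $d=\delta$. For $0\leq i\leq d$ the spaces $V_i$ and $V^*_i$ have the same dimension $\rho_i$, and $\rho_i=\rho_{d-i}$. Moreover $\rho_{i-1}\leq\rho_i$ for $1\leq i\leq d/2$.
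\end{theorem}

\begin{proof}
By Lemma \ref{lem:flags}(i) we have $\dim P_i\leq\dim V-\dim Q_{i+1}$, that is,
\[
\dim V^*_0+\cdots+\dim V^*_i\;\leq\;\dim V_0+\cdots+\dim V_i\qquad\qquad(i\geq0).
\]
The dual gives the opposite inequality, so equality holds. Thus $\dim V^*_i=\dim V_i$ for all $i\geq 0$, and in particular $d=\delta$. For the inversion this reads $\dim V^*_i=\dim V_{d-i}$, so $\rho_i=\rho_{d-i}$.

The equality also shows that $V=P_i\oplus Q_{i+1}$. Put $U_i=P_i\cap Q_i$. Since $Q_{i+1}\subseteq Q_i$ we get $Q_i=U_i\oplus Q_{i+1}$, so $\dim U_i=\rho_i$. By (\ref{eq:P}) and (\ref{eq:Q}), the map $A-\theta_iI$ sends $U_i$ into $U_{i+1}$. Its kernel on $U_i$ lies in $P_i\cap V_i$, which is zero for $i\leq d-i-1$ by Lemma \ref{lem:flags}(ii). Therefore $\rho_i\leq\rho_{i+1}$ for $0\leq i<d/2$.
\end{proof}

\noindent The next lemma says that one vector suffices to detect the degree of a polynomial in $A$.

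\begin{lemma}\label{lem:degree}
With reference to Definition \ref{def:setup}, let $0\neq v\in V^*_0$, and let $f\in\fld[\lambda]$ have degree $t$ with $0\leq t\leq d$. Then $f(A)v\notin P_{t-1}$.
\end{lemma}

\begin{proof}
Put $\tau=(\lambda-\theta_0)\cdots(\lambda-\theta_{d-1})$. The map $\tau(A)$ has image $V_d$ and kernel $V_0+\cdots+V_{d-1}$. So $\tau(A)v\neq0$ by Lemma \ref{lem:flags}(ii) with $i=0$, and then $\tau(A)v\notin P_{d-1}$ by Lemma \ref{lem:flags}(i) with $i=d-1$. (If $d=0$, then $P_{d-1}=0$ and this is clear.)

Divide $\tau$ by $f$ to get $\tau=hf+r$, where $\deg h=d-t$ and $\deg r<t$. If $f(A)v$ were in $P_{t-1}$, then by (\ref{eq:P}) both $h(A)f(A)v$ and $r(A)v$ would be in $P_{d-1}$. So would their sum $\tau(A)v$, a contradiction.
\end{proof}

\section{Writing a cubic expression as a commutator}

\begin{definition}\label{def:C}
With reference to Definition \ref{def:setup}, for $\beta\in\fld$ we put
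\[
C_\beta=A^3A^*-(\beta+1)A^2A^*A+(\beta+1)AA^*A^2-A^*A^3.
\]
\end{definition}

\noindent Expanding the bracket in (\ref{eq:td1}), we see that this relation is the same as
\begin{equation}\label{eq:td1C}
C_\beta=[\gamma A^2+\varrho A,\;A^*].
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\beta\in\fld$ and $f\in\fld[\lambda]$. Then $C_\beta=[f(A),A^*]$ if and only if
\begin{equation}\label{eq:diff}
f(\theta_i)-f(\theta_{i-1})=(\theta_i-\theta_{i-1})(\theta_{i-1}^2-\beta\theta_{i-1}\theta_i+\theta_i^2)\qquad(1\leq i\leq d).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_0,\ldots,E_d$ be the projections belonging to $V=V_0\oplus\cdots\oplus V_d$, and put
\[
g(\lambda,\mu)=(\lambda-\mu)(\lambda^2-\beta\lambda\mu+\mu^2)-f(\lambda)+f(\mu).
\]
Since $E_iA=AE_i=\theta_iE_i$, we have
\begin{equation}\label{eq:block}
E_i\bigl(C_\beta-[f(A),A^*]\bigr)E_j=g(\theta_i,\theta_j)\,E_iA^*E_j\qquad(0\leq i,j\leq d).
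\end{equation}
Condition (\ref{eq:diff}) says that $g(\theta_i,\theta_{i-1})=0$ for $1\leq i\leq d$. Suppose it holds. As $g(\lambda,\lambda)=0$ and $g(\mu,\lambda)=-g(\lambda,\mu)$, we get $g(\theta_i,\theta_j)=0$ for $|i-j|\leq1$. For $|i-j|>1$ we have $E_iA^*E_j=0$. So every block (\ref{eq:block}) vanishes, and $C_\beta=[f(A),A^*]$.

For the converse it is enough, by (\ref{eq:block}), to see that $E_iA^*E_{i-1}\neq0$ for $1\leq i\leq d$. If this product were zero, then $V_0+\cdots+V_{i-1}$ would violate Definition \ref{def:td}(iv).
\end{proof}

\begin{corollary}\label{cor:eig}
Suppose that $\beta,\gamma,\varrho\in\fld$ satisfy {\rm (\ref{eq:td1})}. Then
\begin{align}
\varrho&=\theta_{i-1}^2-\beta\theta_{i-1}\theta_i+\theta_i^2-\gamma(\theta_{i-1}+\theta_i)&&(1\leq i\leq d),\label{eq:rho}\\
\gamma&=\theta_{i-1}-\beta\theta_i+\theta_{i+1}&&(1\leq i\leq d-1),\label{eq:gamma}\\
\beta+1&=\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}&&(2\leq i\leq d-1).\label{eq:beta}
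\end{align}
\end{corollary}

\begin{proof}
By (\ref{eq:td1C}) and Lemma \ref{lem:comm}, line (\ref{eq:diff}) holds for $f=\gamma\lambda^2+\varrho\lambda$. Dividing it by $\theta_i-\theta_{i-1}$ gives (\ref{eq:rho}). Subtracting (\ref{eq:rho}) at $i+1$ from (\ref{eq:rho}) at $i$, and dividing by $\theta_{i-1}-\theta_{i+1}$, gives (\ref{eq:gamma}). Subtracting (\ref{eq:gamma}) at $i$ from (\ref{eq:gamma}) at $i-1$ gives (\ref{eq:beta}).
\end{proof}

\section{The tridiagonal relations and the eigenvalues}

\begin{lemma}\label{lem:first}
With reference to Definition \ref{def:setup}, let $\beta\in\fld$. If $d\geq3$, assume that
\begin{equation}\label{eq:choice}
\beta+1=\frac{\theta^*_0-\theta^*_3}{\theta^*_1-\theta^*_2}.
\end{equation}
Then {\rm (\ref{eq:td1})} holds for some $\gamma,\varrho\in\fld$.
\end{lemma}

\begin{proof}
Set $f(\theta_0)=0$, and use (\ref{eq:diff}) to define $f(\theta_1),\ldots,f(\theta_d)$ in turn. Since $\theta_0,\ldots,\theta_d$ are distinct, these are the values of a polynomial $f\in\fld[\lambda]$ of degree at most $d$. By Lemma \ref{lem:comm},
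\[
C_\beta=[f(A),A^*].
\]
The constant term of $f$ does not affect this commutator. So by (\ref{eq:td1C}) it suffices to show that $\deg f\leq2$, and for this we may assume $d\geq3$.

Pick $0\neq v\in V^*_0$. For $0\leq k\leq3$, line (\ref{eq:P}) gives $A^kv\in P_k$, then $(A^*-\theta^*_kI)A^kv\in P_{k-1}$, and finally
\[
A^{3-k}A^*A^kv\equiv\theta^*_k\,A^3v\pmod{P_2}.
\]
Applying this to the four terms of $C_\beta$, and using (\ref{eq:choice}), we obtain
\[
C_\beta v\equiv\bigl(\theta^*_0-(\beta+1)\theta^*_1+(\beta+1)\theta^*_2-\theta^*_3\bigr)A^3v=0\pmod{P_2}.
\]
On the other hand,
\[
C_\beta v=[f(A),A^*]v=(\theta^*_0I-A^*)f(A)v.
\]
The map $\theta^*_0I-A^*$ acts on each $V^*_h$ as a scalar, and this scalar is nonzero for $3\leq h\leq\delta$. Hence $f(A)v\in P_2$. Now $\deg f\leq2$ by Lemma \ref{lem:degree}.
\end{proof}

\begin{theorem}\label{thm:main}
With reference to Definition \ref{def:setup}, the following hold.
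\begin{enumerate}
\item There are scalars $\beta,\gamma,\gamma^*,\varrho,\varrho^*$ in $\fld$ that satisfy both {\rm (\ref{eq:td1})} and {\rm (\ref{eq:td2})}.
\item Any such scalars satisfy {\rm (\ref{eq:rho})--(\ref{eq:beta})}, as well as the equations obtained from these by putting a star on $\gamma$, on $\varrho$ and on each $\theta_j$. In particular,
\[
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}=\beta+1=\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}\qquad\qquad(2\leq i\leq d-1).
\]
\item If $d\geq3$, then the five scalars are unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $d=\delta$, and observe that (\ref{eq:td2}) is relation (\ref{eq:td1}) for the dual.

\noindent (i) Choose $\beta$ as in Lemma \ref{lem:first}. That lemma supplies $\gamma,\varrho$ satisfying (\ref{eq:td1}). If $d\geq3$, then (\ref{eq:beta}) with $i=2$ gives $\beta+1=(\theta_0-\theta_3)/(\theta_1-\theta_2)$, which is condition (\ref{eq:choice}) for the dual. So for every $d$, Lemma \ref{lem:first} applies to the dual with the same $\beta$. It supplies $\gamma^*,\varrho^*$ satisfying (\ref{eq:td2}).

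\noindent (ii) Apply Corollary \ref{cor:eig} to the pair and to its dual.

\noindent (iii) For $d\geq3$ the equations in (ii) determine first $\beta$, then $\gamma,\gamma^*$, and then $\varrho,\varrho^*$.
\end{proof}

\section{Remarks}\label{sec:rem}

\noindent We close by comparing the above argument with earlier ones.

\medskip
\noindent Several ingredients are due to Ito, Tanabe and Terwilliger. Lemma \ref{lem:flags} and its proof come from \cite[Lemma 4.5]{ITT}; Godjali \cite[Section 2]{God} carried that argument over to Hessenberg pairs. The spaces $U_i$, which we used only for unimodality, are the terms of the split decomposition \cite[Theorem 4.6]{ITT}. The injectivity that we proved for them is a case of \cite[Lemma 6.5]{ITT}, and Lemma \ref{lem:degree} could also be deduced from that result. The idea of writing an antisymmetric expression in $A,A^*$ as a commutator is in \cite[Lemma 9.2]{ITT}. Our Lemma \ref{lem:comm} is a scalar form of this idea that also absorbs \cite[Lemmas 2.4, 9.3]{ITT}. The subtractions in Corollary \ref{cor:eig} are those of \cite[Section 8]{ITT}.

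\medskip
\noindent The relations are proved for special families in \cite[Section 12]{LS} and \cite[Section 15]{Notes} (one-dimensional eigenspaces), and in \cite[Section 15]{Survey} (distance-regular graphs). The argument of \cite{ITT} was recently adapted to circular Hessenberg pairs in \cite[Section 7]{NT}. In those settings one can compare leading terms using the eigenspaces of $A^*$ alone, as we have done, because the required nonvanishing comes directly from the one-dimensional eigenspaces or from the graph. Lemma \ref{lem:degree} makes this possible for every TD pair. TD pairs are also treated in the book \cite[Chapter 6]{BBIT}, which we have not been able to consult.

\medskip
\noindent The proof is shorter than that of \cite{ITT} for four reasons. To our knowledge these shortcuts have not been used before to prove the theorem.
\begin{enumerate}
\item {\it The scalar $\beta$ is chosen first.} In \cite{ITT}, and still in \cite{NT}, one starts from $A^2A^*A-AA^*A^2=[f(A),A^*]$. Separate arguments exclude $\deg f>3$ and $\deg f<3$, and $\beta$ is then recovered from the leading coefficient. With the choice (\ref{eq:choice}) a single upper bound on $\deg f$ suffices. That bound is automatic for $d\leq2$, so small diameters need no separate construction.
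\item {\it One vector suffices.} Lemma \ref{lem:degree} and one congruence modulo $P_2$ do the work of the projections onto the split decomposition, the raising and lowering maps, and the formula that expands words in $A,A^*$ in terms of these maps \cite[Sections 5--7]{ITT}.
\item {\it The second relation comes from symmetry.} In \cite{ITT} it requires a further computation at each index, resting on the nonvanishing of the cube of the raising map there. Here the first relation yields exactly the hypothesis (\ref{eq:choice}) for the dual.
\item {\it The dimensions are counted.} One inequality and its dual give $d=\delta$ and $\dim V_i=\dim V^*_i$ together. No isomorphisms between eigenspaces have to be constructed.
\end{enumerate}

\begin{remark}
\rm In proving Lemmas \ref{lem:flags}, \ref{lem:degree}, \ref{lem:comm}, \ref{lem:first} and Corollary \ref{cor:eig}, we used Definition \ref{def:td}(iii) only through the inclusions $AP_i\subseteq P_{i+1}$. These inclusions are enough to give $\delta\geq d$, by Lemma \ref{lem:degree} with $t=d$, so (\ref{eq:choice}) still makes sense. Hence (\ref{eq:td1}) and (\ref{eq:rho})--(\ref{eq:beta}) hold for suitable $\beta,\gamma,\varrho$ even when Definition \ref{def:td}(iii) is weakened to $AV^*_i\subseteq V^*_0+\cdots+V^*_{i+1}$ for $0\leq i\leq\delta$.
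\end{remark}

\end{document}
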